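\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pO}{\partial\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\tm}{T_{\max}}
\newcommand{\ouz}{\overline{u}_0}
\newcommand{\ovz}{\overline{v}_0}
\newcommand{\oz}{\overline{z}}
\newcommand{\ws}{w_\star}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wh}{\widehat}
\newcommand{\Li}{{L^\infty(\Omega)}}

\begin{document}
\title{A short proof of boundedness and stabilization\\
in the one-dimensional forager-exploiter model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For the Neumann problem associated with
\[
\left\{\begin{array}{l}
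u_t=u_{xx}-\chi_1(uw_x)_x,\\[1mm]
v_t=v_{xx}-\chi_2(vu_x)_x,\\[1mm]
w_t=dw_{xx}-\lambda(u+v)w-\mu w+r
\end{array}\right.
\]
on a bounded interval, Tao and Winkler proved that classical solutions are global and
bounded, and that they converge exponentially to constants when one of the two populations
has small mass. We give a short proof of both theorems under the original hypotheses.

The main observation is that each taxis equation passes quadratic decay of the Fourier
coefficients from the attractant to the population that follows it. One linear lemma,
applied twice, therefore yields all the required estimates for $u$ and $v$, with explicit
constants. Its proof uses Parseval's identity and a scalar linear ODE.
\end{abstract}

\section{Introduction}

Some animals find food by searching for it, and others by following the searchers.
To describe a group containing both kinds, Tania, Vanderlei, Heath and Edelstein-Keshet
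\cite{tania} introduced the system
\begin{equation}\label{00}
\left\{\begin{array}{l}
u_t=\Delta u-\chi_1\nabla\cdot(u\nabla w),\\[1mm]
v_t=\Delta v-\chi_2\nabla\cdot(v\nabla u),\\[1mm]
w_t=d\Delta w-\lambda(u+v)w-\mu w+r.
\end{array}\right.
\end{equation}
Here the foragers $u$ are attracted by a nutrient $w$, the exploiters $v$ are attracted by
the foragers, and both consume the nutrient. When $v\equiv0$, the taxis and consumption
terms cancel in an entropy identity, on which much of the theory of that case is built
(\cite{DLM}, \cite{TW12}). The second taxis term spoils this cancellation.

Tao and Winkler \cite{TW} nevertheless proved boundedness for large data in one dimension,
together with stabilization under a condition on the masses. A one-dimensional variant with
competitive kinetics is treated in \cite{WX}. In higher dimensions, generalized solutions
(\cite{W19}) and bounded classical solutions (\cite{WW}) have been obtained under smallness
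assumptions. Some condition is needed for stabilization even on an interval, since for
suitable masses the constant state undergoes a Hopf bifurcation as $r$ increases
(\cite{CCJ}).

For large-data boundedness in one dimension, the recent paper \cite{CCJ} refers back to the
argument of \cite{TW}, and we know of no shorter one. That argument alternates between the
three equations, gaining a little regularity each time. It takes ten lemmas, based on heat
semigroup estimates, Gagliardo--Nirenberg inequalities and space-time integral bounds,
and two further lemmas on differential inequalities.

\bigskip\noindent
{\bf Main results.}\quad
Our aim is to reach the same conclusions by a single pass from $w$ to $u$ to $v$.
Throughout, $\Omega\subset\R$ is a bounded open interval, $\chi_1,\chi_2,d,\lambda,\mu$ are
positive constants, and $r\ge0$. We study
\begin{equation}\label{0}
\left\{\begin{array}{ll}
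u_t=u_{xx}-\chi_1(uw_x)_x, & x\in\Omega,\ t>0,\\[1mm]
v_t=v_{xx}-\chi_2(vu_x)_x, & x\in\Omega,\ t>0,\\[1mm]
w_t=dw_{xx}-\lambda(u+v)w-\mu w+r,\qquad & x\in\Omega,\ t>0,\\[1mm]
u_x=v_x=w_x=0, & x\in\pO,\ t>0,\\[1mm]
(u,v,w)(x,0)=(u_0,v_0,w_0)(x), & x\in\Omega,
\end{array}\right.
\end{equation}
for initial data satisfying
\begin{equation}\label{init}
u_0,v_0,w_0\in W^{1,\infty}(\Omega),\qquad
0\le u_0\not\equiv0,\qquad 0\le v_0\not\equiv0,\qquad w_0>0\ \mbox{ in }\bom.
\end{equation}
The two statements to be proved are Theorems 1.1 and 1.2 of \cite{TW}; all references to
that paper follow its arXiv version.

\begin{theo}\label{theo1}
If \eqref{init} holds, then \eqref{0} has a unique global classical solution with
\[
u,v,w\in C^0([0,\infty);W^{1,2}(\Omega))\cap C^{2,1}(\bom\times(0,\infty)).
\]
It satisfies $u,v>0$ in $\bom\times(0,\infty)$ and $w>0$ in $\bom\times[0,\infty)$, and
\[
\sup_{t>0}\Big\{\|u(\cdot,t)\|_{W^{1,2}(\Omega)}+\|v(\cdot,t)\|_{W^{1,2}(\Omega)}
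+\|w(\cdot,t)\|_{W^{1,2}(\Omega)}\Big\}<\infty.
\]
\end{theo}

To describe the limit, write $\overline\varphi:=\frac1{|\Omega|}\io\varphi$ and
\[
\ws:=\frac{r}{\lambda(\ouz+\ovz)+\mu}.
\]

\begin{theo}\label{theo2}
For each $M>0$ there is $\eps(M)>0$ such that the following holds. If the initial data
satisfy \eqref{init},
\begin{equation}\label{M}
\io u_0+\io v_0\le M
\end{equation}
and
\begin{equation}\label{small}
\min\Big\{\io u_0,\io v_0\Big\}\le\eps(M),
\end{equation}
then with some $C>0$ and $\alpha>0$, which may depend on the data,
\begin{equation}\label{conv}
\|u(\cdot,t)-\ouz\|_\Li+\|v(\cdot,t)-\ovz\|_\Li+\|w(\cdot,t)-\ws\|_\Li\le Ce^{-\alpha t}
\qquad\mbox{for all }t>0.
\end{equation}
\end{theo}

We measure all three components by the same seminorm,
$[\varphi]=\sup_k k^2|\wh\varphi(k)|$, where $\wh\varphi(k)$ are the cosine coefficients of
$\varphi$. The consumption term is bounded in $L^1$, and this at once bounds $[w]$.
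We then show that for a nonnegative solution of $z_t=z_{xx}-(zh_x)_x$, a bound for $[h]$,
however large, implies a bound for $[z]$ (Lemma \ref{transfer}). No regularity is lost, so
the step can be repeated. For large times the resulting bound is proportional to the mass
of $z$, which is what Theorem \ref{theo2} requires.

The tools have earlier sources. Weighted suprema of Fourier transforms, known as
pseudomeasure norms, were used for the Navier--Stokes equations in \cite{LJS} and \cite{CK},
and for systems of Keller--Segel type under size conditions on the data in \cite{BCGK} and
\cite{BBB}; see \cite{BG} for a one-dimensional argument in the Wiener algebra.
Controlling low modes by a known integral bound and high modes by dissipation is the idea
of Mattingly and Sinai \cite{MS}. Absorbing a supremum in time after interpolating with the
mass is also common in chemotaxis (\cite{BBTW}). Our contribution is Lemma \ref{transfer}
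and its use in place of Section 3 and the appendix of \cite{TW}.
The Lyapunov functional in Section \ref{sect5} is adapted from \cite[Lemma 5.2]{TW}.
We replace the entropy of $v$ by a quadratic term, and we conclude with the Poincar\'e
inequality instead of logarithmic Sobolev and Csisz\'ar--Kullback inequalities.
The only results on parabolic equations that we quote are Amann's local existence theorem
and the maximum principle.

\section{Local solutions and a pointwise bound for $w$}

If $\Omega=(x_0,x_0+\ell\pi)$, then evaluating a solution at $(x_0+\ell x,\ell^2t)$ gives a
solution on $(0,\pi)$ with $\lambda,\mu,r$ multiplied by $\ell^2$. Averages and $\ws$ are
unchanged, and masses are divided by $\ell$. We may therefore assume from now on that
\[
\Omega=(0,\pi).
\]
We also assume \eqref{init}. The two population equations have the common form
\begin{equation}\label{z}
z_t=z_{xx}-(zh_x)_x\quad\mbox{in }\Omega,\qquad z_x=h_x=0\quad\mbox{on }\pO,
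\end{equation}
with $(z,h)=(u,\chi_1w)$ and $(z,h)=(v,\chi_2u)$, respectively. Integration over $\Omega$
shows that $\oz$ is constant in time for every classical solution of \eqref{z}.

We use the following special case of Amann's local theory (\cite{A90}; see also
\cite[Theorems 14.4, 14.6 and 15.5]{A93}). Let $\mathcal A:\R^3\to\R^{3\times3}$ and
$g:\R^3\to\R^3$ be smooth, and let each $\mathcal A(y)$ be upper triangular with positive
diagonal entries. Then for any initial value in $W^{1,2}(\Omega;\R^3)$, the problem
\[
y_t=(\mathcal A(y)y_x)_x+g(y),\qquad y_x|_{\pO}=0,
\]
has a unique maximal solution in $C^0([0,\tm);W^{1,2})\cap C^{2,1}(\bom\times(0,\tm))$.
This solution is smooth in $\bom\times(0,\tm)$, and $\tm=\infty$ if it is bounded in
$W^{1,2}$. Problem \eqref{0} is of this type, with
\[
y=\begin{pmatrix}v\\u\\w\end{pmatrix},\qquad
\mathcal A(y)=\begin{pmatrix}1&-\chi_2v&0\\0&1&-\chi_1u\\0&0&d\end{pmatrix}.
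\]
Its maximal solution $(u,v,w)$ has the following standard properties.

\begin{lem}\label{basic}
We have $u,v>0$ in $\bom\times(0,\tm)$, and
\begin{equation}\label{wsup}
0<w\le\frac r\mu+\|w_0\|_\Li e^{-\mu t}\qquad\mbox{in }\bom\times[0,\tm).
\end{equation}
\end{lem}

\begin{proof}
Let $z\in\{u,v\}$. For $\eta>0$, the convex function $\phi(\xi):=\sqrt{\xi^2+\eta^2}$
satisfies $\xi^2\phi''(\xi)\le\eta$, so that by \eqref{z},
\[
\frac d{dt}\io\phi(z)=\io\phi''(z)\,(zh_xz_x-z_x^2)\le\frac\eta4\io h_x^2.
\]
Integrating in time and letting $\eta\to0$ gives
$\io|z(\cdot,t)|\le\io z(\cdot,0)=\io z(\cdot,t)$, hence $z\ge0$. As $\oz>0$, the strong
maximum principle and Hopf's lemma, applied on compact subintervals of $(0,\tm)$, yield
$z>0$ for $t>0$.

Consequently, the right side of \eqref{wsup} is a supersolution of the equation for $w$.
On $[0,T]$ with $T<\tm$, the function $e^{-ct}\min w_0$ is a subsolution if $c$ is large.
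This proves \eqref{wsup}.
\end{proof}

\section{A priori estimates. Quadratic decay of Fourier coefficients}

For $\varphi\in C^0(\bom)$ and $k\in\Z$ we set
\[
\wh\varphi(k):=\frac1\pi\int_0^\pi\varphi(x)\cos kx\,dx
\qquad\mbox{and}\qquad
\|\varphi\|:=\Big(\frac1\pi\int_0^\pi\varphi^2\Big)^{1/2}.
\]
The $\wh\varphi(k)$ are the usual Fourier coefficients of the even $2\pi$-periodic extension
of $\varphi$. In particular,
\begin{equation}\label{low}
|\wh\varphi(k)|\le\overline\varphi\qquad\mbox{for all }k\in\Z\mbox{ if }\varphi\ge0.
\end{equation}
Let $X:=\{\varphi\in C^2(\bom):\varphi_x=0\mbox{ on }\pO\}$. For $\varphi\in X$ we have
$\wh{\varphi_{xx}}(k)=-k^2\wh\varphi(k)$, and hence
\begin{equation}\label{semi}
[\varphi]:=\sup_{k\in\Z}k^2|\wh\varphi(k)|=\sup_{k\in\Z}|\wh{\varphi_{xx}}(k)|
\le\|\varphi_{xx}\|_\Li.
\end{equation}
Parseval's identity reads $\|\varphi_x\|^2=\sum_kk^2\wh\varphi(k)^2$. Together with the
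Cauchy--Schwarz inequality and $\sum_{k\ne0}k^{-2}<4$, it gives
\begin{equation}\label{emb}
\|\varphi_x\|\le2[\varphi]
\qquad\mbox{and}\qquad
\|\varphi\|_\Li\le\sum_{k\in\Z}|\wh\varphi(k)|\le|\overline\varphi|+2\|\varphi_x\|
\qquad\mbox{for }\varphi\in X.
\end{equation}
The convergence of $\sum k^{-2}$ is what ties our argument to one dimension.
Below we abbreviate $z(t):=z(\cdot,t)$.

\subsection{A bound for $[w]$}

When measured by suprema of Fourier coefficients, a solution of the heat equation is two
full derivatives smoother than its source.

\begin{lem}\label{heat}
Let $\kappa>0$ and $\beta\ge0$, and let $z\in C^{2,1}(\bom\times[\tau,t])$ solve
$z_t=\kappa z_{xx}-\beta z+f$ with $z_x=0$ on $\pO$. If $|\wh f(k,s)|\le B$ for all $k\ne0$
and $s\in[\tau,t]$, then
\[
[z(t)]\le e^{-\kappa(t-\tau)}[z(\tau)]+\frac B\kappa.
\]
\end{lem}

\begin{proof}
For $k\ne0$, the function $y(s):=k^2\wh z(k,s)$ solves $y'+(\kappa k^2+\beta)y=k^2\wh f(k,s)$.
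Thus
\[
|y(t)|\le e^{-\kappa(t-\tau)}|y(\tau)|+B\int_\tau^tk^2e^{-\kappa k^2(t-s)}ds
\le e^{-\kappa(t-\tau)}[z(\tau)]+\frac B\kappa.\qedhere
\]
\end{proof}

Mass conservation lets us apply this to the nutrient.

\begin{lem}\label{lemw}
For each $t_0\in(0,\tm)$, the function $[w(\cdot)]$ is bounded on $[t_0,\tm)$.
If $\tm=\infty$, then
\[
\limsup_{t\to\infty}\,[w(t)]\le\frac{\lambda r}{d\mu}(\ouz+\ovz).
\]
\end{lem}

\begin{proof}
We use Lemma \ref{heat} with $f:=r-\lambda(u+v)w$. The constant $r$ does not contribute to
$\wh f(k,s)$ for $k\ne0$, so \eqref{low} and \eqref{wsup} give
\[
[w(t)]\le e^{-d(t-\tau)}[w(\tau)]
+\frac\lambda d(\ouz+\ovz)\Big(\frac r\mu+\|w_0\|_\Li e^{-\mu\tau}\Big)
\qquad\mbox{for }0<\tau<t<\tm.
\]
For the first claim take $\tau=t_0$. For the second let $t\to\infty$ and then $\tau\to\infty$.
\end{proof}

\subsection{Passing the bound from attractant to population}

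To treat the taxis term in \eqref{z} as a source, we need to bound its coefficients by a
fraction of $[z]$ plus a multiple of $\oz$.

\begin{lem}\label{product}
Let $z,h\in X$ with $z\ge0$, and let $n$ be a positive integer such that $n\ge14[h]$.
Then $f:=(zh_x)_x$ satisfies
\[
|\wh f(k)|\le\frac12\big(n^4\oz+[z]\big)\qquad\mbox{for all }k\in\Z.
\]
\end{lem}

\begin{proof}
We have $f=zh_{xx}+z_xh_x$. We write the coefficients of the first product as a convolution
and apply the Cauchy--Schwarz inequality to the second. By \eqref{semi} and \eqref{emb},
\begin{equation}\label{p1}
|\wh f(k)|\le\sum_{j\in\Z}|\wh z(j)|\,|\wh{h_{xx}}(k-j)|+\|z_x\|\,\|h_x\|
\le\big(\oz+4\|z_x\|\big)[h].
\end{equation}
In Parseval's identity we use \eqref{low} for $|j|\le n^2$ and \eqref{semi} for $|j|>n^2$:
\[
\|z_x\|^2\le\oz^2\sum_{|j|\le n^2}j^2+[z]^2\sum_{|j|>n^2}\frac1{j^2}
\le2n^6\oz^2+\frac{2[z]^2}{n^2}.
\]
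Since $1+4\sqrt2<7$, it follows that $\oz+4\|z_x\|\le7\big(n^3\oz+[z]/n\big)$.
We insert this and $[h]\le n/14$ into \eqref{p1}.
\end{proof}

Absorbing the term $\frac12[z]$ now gives our main estimate.

\begin{lem}\label{transfer}
Let $t_0<T\le\infty$, and let $z,h\in C^{2,1}(\bom\times[t_0,T))$ satisfy \eqref{z} and
$z\ge0$. Suppose that $[h(\cdot)]$ is bounded on $[t_0,T)$. Then so is $[z(\cdot)]$, and if
$T=\infty$, then
\begin{equation}\label{t1}
\limsup_{t\to\infty}\,[z(t)]\le\Big(1+14\limsup_{t\to\infty}\,[h(t)]\Big)^4\,\oz.
\end{equation}
\end{lem}

\begin{proof}
Whenever $\tau\in[t_0,T)$ and the positive integer $n$ are such that $14[h(\cdot)]\le n$ on
$[\tau,T)$, Lemmas \ref{heat} and \ref{product} show that
\begin{equation}\label{t2}
[z(t)]\le e^{-(t-\tau)}[z(\tau)]+\frac12n^4\oz+\frac12\sup_{s\in[\tau,t]}[z(s)]
\qquad\mbox{for all }t\in[\tau,T).
\end{equation}
First take $\tau=t_0$ and any admissible $n$. For $t_1\in(t_0,T)$, the number
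$Z:=\sup_{t\in[t_0,t_1]}[z(t)]$ is finite by \eqref{semi}, and \eqref{t2} gives
$Z\le[z(t_0)]+\frac12n^4\oz+\frac12Z$. Hence $Z\le2[z(t_0)]+n^4\oz$, independently of $t_1$.

If $T=\infty$, let $n$ be the smallest integer strictly greater than
$14\limsup_{t\to\infty}[h(t)]$. Then \eqref{t2} holds for all large $\tau$. Letting
$t\to\infty$ and then $\tau\to\infty$, we see that the finite number
$Z_\infty:=\limsup_{t\to\infty}[z(t)]$ satisfies $Z_\infty\le\frac12n^4\oz+\frac12Z_\infty$.
This implies \eqref{t1}.
\end{proof}

\section{Bounded global solutions. Proof of Theorem \ref{theo1}}

It remains to follow the chain from $w$ to $u$ to $v$.

\begin{proof}[Proof of Theorem \ref{theo1}]
Fix $t_0\in(0,\tm)$. On $[t_0,\tm)$, Lemma \ref{lemw} bounds $[w]$. Lemma \ref{transfer}
with $h=\chi_1w$ then bounds $[u]$, and the same lemma with $h=\chi_2u$ bounds $[v]$.
The averages of $u$ and $v$ are constant, and that of $w$ is bounded by \eqref{wsup}.
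By \eqref{emb}, all three components are therefore bounded in $W^{1,2}(\Omega)$ on
$[t_0,\tm)$. On $[0,t_0]$ they are bounded in this space by continuity. Hence $\tm=\infty$,
and the asserted bound holds. Uniqueness is part of the local theory, and positivity was
shown in Lemma \ref{basic}.
\end{proof}

\section{Stabilization when one mass is small. Proof of Theorem \ref{theo2}}\label{sect5}

\subsection{An eventual bound for $uv^2$ and an energy inequality}

The masses enter the convergence proof only through the following consequence of
\eqref{t1}.

\begin{lem}\label{eventual}
For $M>0$ let
\[
k_1:=\Big(1+\frac{14\chi_1\lambda rM}{d\mu}\Big)^4,\qquad
k_2:=(1+14\chi_2k_1M)^4,\qquad K(M):=125k_1k_2^2.
\]
If \eqref{M} holds, then
\begin{equation}\label{L}
L:=\limsup_{t\to\infty}\|u(t)v^2(t)\|_\Li\le K(M)\,\ouz\ovz^2.
\end{equation}
\end{lem}

\begin{proof}
Since $|\Omega|>1$, we have $\ouz+\ovz\le M$. Lemma \ref{lemw} and two applications of
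\eqref{t1} give first $\limsup[u(t)]\le k_1\ouz$ and then $\limsup[v(t)]\le k_2\ovz$.
By \eqref{emb} we have $\|\varphi\|_\Li\le|\overline\varphi|+4[\varphi]$. As $k_1,k_2\ge1$,
this yields $\limsup\|u(t)\|_\Li\le5k_1\ouz$ and $\limsup\|v(t)\|_\Li\le5k_2\ovz$.
\end{proof}

The product $uv^2$ appears in our variant of the energy inequality from \cite{TW}.
From now on we write
\[
\psi:=\sqrt w\qquad\mbox{and}\qquad a:=\lambda(u+v)+\mu\ge\mu.
\]

\begin{lem}\label{energy}
For any $b>0$, the function
\[
\F(t):=\io u\ln\frac u{\ouz}+b\io(v-\ovz)^2+\frac{2\chi_1}\lambda\io\psi_x^2,\qquad t>0,
\]
satisfies
\begin{equation}\label{e1}
\F'(t)\le-\io\big(1-b\chi_2^2uv^2\big)\frac{u_x^2}u
-\io\Big(b-\frac{\chi_1\lambda}\mu w\Big)v_x^2-\frac{\chi_1\mu}\lambda\io\psi_x^2.
\end{equation}
\end{lem}

\begin{proof}
Since $w_x=2\psi\psi_x$, the first two equations in \eqref{0} give
\begin{align}
\frac d{dt}\io u\ln\frac u{\ouz}&=-\io\frac{u_x^2}u+2\chi_1\io u_x\psi\psi_x,\label{e2}\\
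\frac d{dt}\io(v-\ovz)^2&=-2\io v_x^2+2\chi_2\io vu_xv_x
\le-\io v_x^2+\chi_2^2\io v^2u_x^2.\label{e3}
\end{align}
The third equation becomes $2\psi_t=2d\psi_{xx}+2d\psi_x^2/\psi+r/\psi-a\psi$.
We multiply it by $-\psi_{xx}$ and integrate by parts, noting that
$\io\psi_x^2\psi_{xx}/\psi=\frac13\io\psi_x^4/\psi^2$. This yields
\begin{align}
\frac d{dt}\io\psi_x^2
&=-2d\io\psi_{xx}^2-\frac{2d}3\io\frac{\psi_x^4}{\psi^2}-r\io\frac{\psi_x^2}{\psi^2}
-\io(a\psi)_x\psi_x\nonumber\\
&\le-\mu\io\psi_x^2-\lambda\io(u_x+v_x)\psi\psi_x.\label{e4}
\end{align}
We add \eqref{e2}, \eqref{e3} and \eqref{e4} with the weights $1$, $b$ and $2\chi_1/\lambda$.
The integrals of $u_x\psi\psi_x$ cancel, and \eqref{e1} follows from Young's inequality in
the form
\[
-2\chi_1v_x\psi\psi_x\le\frac{\chi_1\lambda}\mu wv_x^2+\frac{\chi_1\mu}\lambda\psi_x^2.
\qedhere
\]
\end{proof}

\subsection{Decay at an exponential rate. Proof of Theorem \ref{theo2}}

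Convergence follows as soon as some $b$ makes both brackets in \eqref{e1} uniformly
positive for large times.

\begin{lem}\label{criterion}
If the number $L$ from \eqref{L} satisfies $\chi_1\chi_2^2\lambda rL<\mu^2$, then
\eqref{conv} holds with some $C>0$ and $\alpha>0$.
\end{lem}

\begin{proof}
The positive constants $c_i$ below may depend on the solution. By hypothesis we can choose
$b>\chi_1\lambda r/\mu^2$ such that $b\chi_2^2L<1$. We have $u\le c_1$ by Theorem
\ref{theo1}, and $\limsup\|w(t)\|_\Li\le r/\mu$ by \eqref{wsup}. Hence \eqref{e1} provides
$t_0>0$ and $c_2$ such that
\[
\F'(t)\le-c_2\io\big(u_x^2+v_x^2+\psi_x^2\big)\qquad\mbox{for all }t\ge t_0.
\]
Moreover, since $\io(u-\ouz)=0$,
\begin{equation}\label{c1}
\frac1{2c_1}\io(u-\ouz)^2\le\io u\ln\frac u{\ouz}\le\frac1{\ouz}\io(u-\ouz)^2.
\end{equation}
The left inequality is Taylor's formula at $\ouz$ for $\xi\ln(\xi/\ouz)$, whose second
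derivative is at least $1/c_1$ on $(0,c_1]$. The right one follows from $\ln\xi\le\xi-1$.
By \eqref{c1} and the Poincar\'e inequality, $0\le\F\le c_3\io(u_x^2+v_x^2+\psi_x^2)$.
Thus $\F'\le-4\alpha\F$ on $[t_0,\infty)$ for some $\alpha\in(0,\mu)$, and \eqref{c1} gives
\[
\io(u-\ouz)^2+\io(v-\ovz)^2\le c_4e^{-4\alpha t}\qquad\mbox{for all }t\ge t_0.
\]
A function $\varphi\in C^1(\bom)$ with $\overline\varphi=0$ has a zero, so that
$\|\varphi\|_\Li^2\le2\|\varphi\|_{L^2(\Omega)}\|\varphi_x\|_{L^2(\Omega)}$.
With the $W^{1,2}$ bounds of Theorem \ref{theo1}, which also cover $t\le t_0$, we obtain
\begin{equation}\label{c2}
\|u(t)-\ouz\|_\Li+\|v(t)-\ovz\|_\Li\le c_5e^{-\alpha t}\qquad\mbox{for all }t>0.
\end{equation}

Finally, $W:=w-\ws$ solves
\[
W_t-dW_{xx}+aW=-\lambda\ws\big((u-\ouz)+(v-\ovz)\big),\qquad W_x|_{\pO}=0.
\]
Choose $c_6\ge\|w_0-\ws\|_\Li$ such that $(\mu-\alpha)c_6\ge\lambda\ws c_5$. By \eqref{c2}
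and $a\ge\mu$, the functions $c_6e^{-\alpha t}$ and $-c_6e^{-\alpha t}$ are a supersolution
and a subsolution of this problem. Hence $|W|\le c_6e^{-\alpha t}$, and \eqref{conv} follows.
\end{proof}

The threshold for the smaller mass can now be read off.

\begin{proof}[Proof of Theorem \ref{theo2}]
With $K(M)$ as in Lemma \ref{eventual}, set
\[
\eps(M):=\frac{\mu^2}{1+\chi_1\chi_2^2\lambda rK(M)M^2}.
\]
Conditions \eqref{M} and \eqref{small} imply
$\ouz\ovz^2\le M^2\min\{\ouz,\ovz\}\le M^2\eps(M)$, and therefore
\begin{equation}\label{explicit}
\chi_1\chi_2^2\lambda rK(M)\,\ouz\ovz^2<\mu^2.
\end{equation}
Lemmas \ref{eventual} and \ref{criterion} now give \eqref{conv}.
\end{proof}

\noindent{\bf Remark.}\quad
Condition \eqref{small} was used only to obtain \eqref{explicit}. Since $K(M)$ is
nondecreasing in $r$, the same proof gives \eqref{conv} for all data satisfying
\eqref{init} and \eqref{M} if $r$ is small in terms of $M$ and the other parameters.
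For $r=0$ no restriction on the masses is needed.

\end{document}
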